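\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\rd{\mathrm d}
\def\re{\mathrm e}
\def\ri{\mathrm i}
\def\cR{\mathcal R}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cN{\mathcal N}
\def\cF{\mathcal F}
\def\fh{\mathfrak h}
\def\fb{\mathfrak b}
\def\bi{\mathbf i}
\def\Re{\mathrm{Re}\,}
\def\bra{\langle}
\def\ket{\rangle}

\begin{document}

\title{Finite-volume corrections to the mass of a charged particle\\ in non-relativistic QED at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a bound system of spinless charges coupled to the quantized electromagnetic field in a periodic box of size $L$, with the zero mode of the field removed. We prove, for all values of the charges, that the corrections of order $L^{-1}$ and $L^{-2}$ to its rest energy depend only on its total charge $Q$ and its renormalized mass $M$. They are given by the formula that was known at first order in the fine-structure constant. The next correction is also universal and equals $-Q^4\log L/(6\pi^2M^2L^3)$. The remainder is $O(L^{-3})$.
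\end{abstract}

\section{Introduction}

Numerical computations of particle masses are carried out in periodic boxes. When all fields are massive, the error due to the box is exponentially small in its size $L$~\cite{Luscher}. With photons the error decays like a power of $L$, and it has to be subtracted analytically. Moreover, Gauss' law forbids a net charge in a periodic box. The most common remedy, called $\mathrm{QED}_L$, is to delete the spatially constant mode of the field~\cite{HU}.

\medskip

Borsanyi et al.~\cite{BMW} and Davoudi and Savage~\cite{DS} found that, in a cubic box, the mass of a particle of unit charge is then shifted by
\begin{equation}\label{eq:BMW}
 -\frac{\alpha_{\rm em}\,\mathfrak m}{2L}\Big(1+\frac{2}{ML}\Big)+O(L^{-3}),\qquad \mathfrak m=2.837297\ldots,
\end{equation}
at first order in the fine-structure constant $\alpha_{\rm em}$. Both terms are \emph{universal}: they do not depend on the internal structure of the particle. The $L^{-3}$ term, which does, was analysed at the same order in~\cite{Fodor,DHHP,QEDr}. Beyond first order, Matzelle and Tiburzi~\cite{MT} showed in an effective theory that the leading two- and three-loop corrections and the next-to-leading two-loop correction cancel. Patella~\cite{Patella} has stressed that the non-locality of $\mathrm{QED}_L$ leaves higher orders without general control, although simulations are run at couplings larger than the physical one. To our knowledge, it has remained open whether the universality in~\eqref{eq:BMW} holds to all orders, or outside perturbation theory, in any model with quantized transverse photons.

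\medskip

We settle this question for the Pauli--Fierz model, the standard model of non-relativistic QED, with spinless constituents. For any bound system, any charges and any ultraviolet cut-off, we prove (Theorem~\ref{th:main}) that the rest energies $E_L$ in the box and $E$ in the whole space satisfy
\begin{equation}\label{eq:intro}
 E_L-E=-\frac{\alpha\,\mathfrak m}{2L}\Big(1+\frac{2}{ML}\Big)-\frac{8\alpha^2}{3M^2}\,\frac{\log L}{L^3}+O(L^{-3}),\qquad \alpha:=\frac{Q^2}{4\pi}.
\end{equation}
Here $Q$ is the total charge and $M$ is the fully renormalized mass. The first two terms of~\eqref{eq:BMW} are thus exact. Its error term is not: a logarithm appears at second order, and we have not found it in the literature. The theorem covers boxes of any shape. It makes no claim about relativistic theories.

\medskip

The proof uses several known tools. The diamagnetic and Perron--Frobenius arguments go back to Gross~\cite{Gross} and Hiroshima~\cite{Hiroshima}. The compactness argument adapts those of Griesemer, Lieb and Loss~\cite{GLL} and of Hasler and Siebert~\cite{HS}, who also use the diamagnetic inequality for infrared bounds at all couplings. We add soft photons shell by shell as in Pizzo's method~\cite{Pizzo}, with the infrared scale, rather than the charge, as the small parameter. The $L^{-2}$ term reflects the low-energy theorem for Compton scattering~\cite{Thirring}, as it does in~\cite{BMW}. We estimate singular Riemann sums by Poisson summation on dyadic shells, a technique used by Gontier and Lahbabi~\cite{GL} for charged defects in crystals.

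\medskip

Section~\ref{sec:models} contains the models and the results. In Section~\ref{sec:modes}, we express the dependence of the energy on the photon modes through a forward scattering amplitude, and we dispose of the hard modes. In Section~\ref{sec:IR}, we expand this amplitude at small momentum and deduce the theorem. The lemmas are proved in Section~\ref{sec:proofs}. The appendix collects the estimates on Riemann sums.

\section{Presentation of the models and main results}\label{sec:models}

\subsection{The Pauli--Fierz model at fixed total momentum}

We use Heaviside--Lorentz units with $\hbar=c=1$. Let $\cR\subset\R^3$ be a lattice of covolume one and $\cR^*$ its reciprocal lattice, so that $k\cdot R\in2\pi\mathbb Z$ for $k\in\cR^*$ and $R\in\cR$. The photon modes of the whole space and of the box $\R^3/L\cR$ are described by the measures
\[
 \nu_\infty:=\frac{\rd k}{(2\pi)^3},\qquad \nu_L:=\frac1{L^3}\sum_{k\in\cR^*\setminus\{0\}}\delta_{k/L}.
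\]
We call \emph{mode measure} any even measure $\nu$ with $0\le\nu\le\nu_\infty+\nu_L$ for some $L\ge1$. It satisfies $\int_{|k|<\sigma}|k|^{-s}\rd\nu\le C\sigma^{3-s}$ for $s=0,1,2$.

The form factor $\kappa$ is a real radial smooth function with compact support in $\{|k|<\Lambda\}$ and $\kappa(0)=1$. We set $g(k):=\kappa(k)/\sqrt{2|k|}$, and we discard the uncoupled modes $|k|\ge\Lambda$. Let $T_k$ be the orthogonal projection on $k^\perp$, let $\fh:=\{h\in L^2(\nu;\C^3),\ h(k)=T_kh(k)\}$, and let $\cF$ be the bosonic Fock space over $\fh$. The vector-valued annihilation operators are denoted by $a_k$. The number, energy and momentum of the photons are $\cN=\rd\Gamma(1)$, $H_f=\rd\Gamma(|k|)$ and $P_f=\rd\Gamma(k)$. The vector potential is
\[
 A(x):=\int g(k)\big(\re^{\ri k\cdot x}a_k+\re^{-\ri k\cdot x}a_k^*\big)\,\rd\nu(k).
\]
If $A_s$ and $H_s$ are the parts of $A$ and $H_f$ that come from modes $|k|<\sigma$, the usual estimates give
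\begin{equation}\label{eq:As}
 \|A_s(x)f\|^2\le C\sigma\,\bra f,(H_s+\sigma)f\ket .
\end{equation}

We consider $N\ge1$ distinguishable spinless particles with masses $m_j>0$ and arbitrary charges $e_j\in\R$. We set
\[
 Q:=\sum_je_j,\qquad D:=\sum_j\frac{e_j^2}{m_j}.
\]
The Hamiltonian $\sum_j(-\ri\nabla_{x_j}-e_jA(x_j))^2/(2m_j)+V+H_f$ commutes with the total momentum. Put $y_j:=x_j-x_1$, so that $y_1=0$, and $y:=(y_2,\dots,y_N)\in Y:=\R^{3(N-1)}$. At total momentum $P$, the Hamiltonian acts on $L^2(Y;\cF)$ as
\begin{equation}\label{eq:H}
 H(P)=\sum_j\frac{m_j}{2}v_j^2+V(y)+H_f,\qquad
 \begin{cases}m_1v_1=P-P_f+\ri\sum_{j\ge2}\nabla_{y_j}-e_1A(0),\\ m_jv_j=-\ri\nabla_{y_j}-e_jA(y_j),\quad j\ge2.\end{cases}
\end{equation}

\subsection{Assumptions on the interaction}

The potential is
\[
 V(y):=\frac12\sum_{i,j}e_ie_j\,\varphi_\infty(y_i-y_j)+\sum_{i<j}U_{ij}(y_i-y_j),\qquad \varphi_\infty(x):=\int\frac{\kappa(k)^2}{|k|^2}\re^{\ri k\cdot x}\rd\nu_\infty .
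\]
The $U_{ij}\in L^2(\R^3)$ are real and radial, with $|U_{ij}(x)|\le C|x|^{-4}$ for $|x|\ge1$. They may describe strong binding forces. They may also contain the difference between the point Coulomb potential and the smeared one.

By~\eqref{eq:As} and the infinitesimal form bound of $U_{ij}$ with respect to $-\Delta$, the quadratic form $q_P$ of $H(P)$ is closed and bounded below on $\cQ:=H^1_0(Y;\cF)\cap\mathcal D(P_f)\cap\mathcal D(H_f^{1/2})$. Vectors with finitely many photons are a form core.

For $\nu=\nu_\infty$, we denote by $E(P)$ the bottom of the spectrum of $H(P)$, and we set $E:=E(0)$. The break-up threshold is
\[
 \Sigma:=\lim_{R\to\infty}\inf\big\{q_0(f),\ \|f\|=1,\ f=0\text{ on }\{|y|<R\}\big\}.
\]
Our only spectral hypothesis is
\[
 \boxed{\text{\textbf{(A1)} The particles are bound: }E<\Sigma.}
\]
It is void for $N=1$. By~\eqref{eq:add} below, it holds whenever the binding energy without photons exceeds $D\int g^2\rd\nu_\infty$. Hence it holds for any charges if the $U_{ij}$ are attractive enough. See~\cite{LMS} for binding conditions for atoms and ions.

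\subsection{The periodic model}

In the box we take $\nu=\nu_L$ and $Y=(\R^3/L\cR)^{N-1}$. The potential $V_L$ is obtained from $V$ by replacing $\varphi_\infty$ by $\varphi_L:=\int\kappa^2|k|^{-2}\re^{\ri k\cdot x}\rd\nu_L$, and $U_{ij}$ by $\sum_{R\in\cR}U_{ij}(\cdot+LR)$. We denote by $E_L$ the bottom of the spectrum of the resulting operator $H(0)$. By Lemma~\ref{lem:dia} below, $E$ and $E_L$ are also the lowest energies over all total momenta.

\subsection{Main results}

We first define the renormalized mass.

\begin{proposition}\label{prop:mass}
Under \textbf{(A1)}, there is $M\in(0,\infty)$ such that
\[
 E(P)=E+\frac{|P|^2}{2M}+O(|P|^{9/4})\qquad\text{as }P\to0.
\]
\end{proposition}

For a single weakly charged electron, more is known~\cite{BCFS,FP}; see also~\cite{Futakuchi} for non-perturbative bounds on $M$. We prove the version that we need in Section~\ref{sec:pf:mass}.

Let $Z(s)$ be the Epstein zeta function, that is, the analytic continuation of $\sum_{k\in\cR^*\setminus\{0\}}|k|^{-s}$.

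\begin{theorem}[Finite-volume expansion of the rest energy]\label{th:main}
Under \textbf{(A1)}, there are $C$ and $L^*$ such that, for all $L\ge L^*$,
\begin{equation}\label{eq:main}
 \left|E_L-E-\frac{Q^2Z(2)}{2L}-\frac{Q^2Z(1)}{2ML^2}+\frac{Q^4}{6\pi^2M^2}\frac{\log L}{L^3}\right|\le\frac C{L^3}.
\end{equation}
\end{theorem}

For $\cR=\mathbb Z^3$, one has $Z(1)=2Z(2)=-\mathfrak m/(2\pi)$, and~\eqref{eq:main} becomes~\eqref{eq:intro}. For a neutral system the whole error is $O(L^{-3})$.

\begin{remark}
Give the modes of $\nu_L$ even weights $w_k\ge0$, equal to $1$ for all but finitely many $k\in\cR^*$. The proof is unchanged, with $Z$ replaced by $Z_w(s):=Z(s)+\sum_{k\ne0}(w_k-1)|k|^{-s}$ and with the logarithmic term multiplied by $-Z_w(0)$. The condition $Z_w(0)=0$ defines the $\mathrm{QED}_r$ scheme of~\cite{QEDr}. It therefore removes the logarithm at every coupling.
\end{remark}

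The strategy is the following. The derivative of the energy with respect to the mode measure is an explicit function $g^2F$ of $k$. Interpolating between $\nu_\infty$ and $\nu_L$ turns $E_L-E$, apart from the Coulomb term, into the quadrature error of this function. We show that $F$ is smooth away from the origin, and that $F(k)\approx Q^2/M+Q^4|k|\log(1/|k|)/(3\pi^2M^2)$ near it. The last two terms of the expansion come from this singularity.

\medskip

Constants $C,c>0$ may depend on the parameters of the model. They never depend on $L$, on the mode measure, or on the scales $\sigma_n$ and $\rho$ below. For a function on the shell $\rho/2\le|k|\le2\rho$ with values in a normed space, we write $f=\cO(\lambda)$ if $\|\partial^\alpha f\|\le C_\alpha\lambda\rho^{-|\alpha|}$ for every multi-index $\alpha$.

\section{Dependence of the energy on the photon modes}\label{sec:modes}

In this section, $\nu$ is a mode measure, and $Y$ is the whole space, the torus, or a ball with Dirichlet conditions. We write $E(\nu)$ for the bottom of the spectrum of $H(0)$, and we set $K(P):=H(P)-E(\nu)$ and $K:=K(0)$. Unless otherwise stated, the $v_j$ are taken at $P=0$.

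\subsection{Diamagnetic estimates}

\begin{lemma}\label{lem:dia}
Let $\mathfrak a$ be an auxiliary Hilbert space. Let $b_1(y),\dots,b_N(y)$ be vectors whose components are finite sums of self-adjoint operators on $\mathfrak a$. For every $f\in\cQ\otimes\mathfrak a$ in the domain of these operators, there is $|f|\in\cQ$ with $\||f|(y)\|=\|f(y)\|$ a.e.\ and
\[
 \|m_jv_j|f|\|\le\|(m_jv_j+b_j)f\|,\qquad\|H_f^{1/2}|f|\|\le\|H_f^{1/2}f\|.
\]
Moreover, if $Y=\R^{3(N-1)}$, the kernel of $K$ has dimension at most one.
\end{lemma}

The proof is given in Section~\ref{sec:pf:dia}. We draw the consequences here. The choice $b_1=P$ gives $K(P)\ge0$. If $\nu'$ and $\nu''$ are mutually singular, then
\begin{equation}\label{eq:add}
 0\le E(\nu'+\nu'')-E(\nu')\le D\int g^2\rd\nu''.
\end{equation}
For the lower bound, take for $\mathfrak a$ the Fock space of $\nu''$. For the upper bound, put these modes in the vacuum. The same bounds hold for infima over functions supported in a given set of $y$. Note that uncoupled modes do not affect the energy.

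Let $J(b)$ be the Hermitian form $\bra f,J(b)f\ket:=\sum_j\Re\bra v_jf,b_jf\ket$. The lemma shows that $K+tJ(b)+t^2\sum_jb_j^2/(2m_j)\ge0$ for all real $t$. Hence
\begin{equation}\label{eq:rel}
 |\bra f,J(b)f\ket|\le C\|K^{1/2}f\|\,\|bf\|,
\end{equation}
where $C$ depends only on the masses. This remains true if $K$ and $v_1$ are taken at a momentum that is an operator on $\mathfrak a$.

Let $\Omega$ be a ground state and $b$ a bounded real function. Inserting $f=\Omega+t\phi$ in~\eqref{eq:rel} and letting $t\to0$, we get
\begin{equation}\label{eq:gs}
 |\bra\phi,J(b)\Omega\ket|\le C\|K^{1/2}\phi\|\,\|b\Omega\|.
\end{equation}
We extend $J(b)$ linearly to complex $b$. If each $b_j$ is a smooth divergence-free function of $y_j$, then $J(b)=\sum_jb_j\cdot v_j=\sum_jv_j\cdot b_j$. For such $b$, estimate~\eqref{eq:gs} extends by truncation to the case $b\Omega\in L^2$. The main examples are the components of
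\[
 J:=\sum_je_jv_j,\qquad J_k:=\sum_je_j\re^{-\ri k\cdot y_j}T_kv_j .
\]

Given a scale $0<\rho\le\Lambda$, we use the norms $\|f\|_\pm:=\|(K+\rho)^{\pm1/2}f\|$. By~\eqref{eq:rel},
\begin{equation}\label{eq:v}
 \|J(b)f\|_-\le C\rho^{-1/2}\|b\|_{L^\infty}\|f\|_+ .
\end{equation}
This applies in particular to each $v_j$. We also introduce
\[
 R_k:=(K(-k)+|k|)^{-1},\qquad K(-k)=K-k\cdot v_1+\frac{|k|^2}{2m_1}.
\]
We have $K(-k)\ge0$ and $K(-k)=\frac12K+\frac12K(-2k)-\frac{|k|^2}{2m_1}\ge\frac12K-\frac{|k|^2}{2m_1}$. A convex combination of these bounds gives $K(-k)+|k|\ge c(K+|k|)$ for $|k|\le\Lambda$. Differentiating $R_k$ and using~\eqref{eq:v}, we obtain
\begin{equation}\label{eq:R}
 R_k=\cO(1)\quad\text{as a map from }\|\cdot\|_-\text{ to }\|\cdot\|_+ .
\end{equation}
The constants in~\eqref{eq:rel}--\eqref{eq:R} do not depend on $Y$ or on the potential.

\subsection{Localization and ground states}

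The next two lemmas are proved in Sections~\ref{sec:pf:loc} and~\ref{sec:pf:gs}.

\begin{lemma}\label{lem:loc}
There are $\beta,\sigma_*>0$ with the following property. Let $Y=\R^{3(N-1)}$, let $\nu=\nu_\infty$ on $\{|k|\ge\sigma_*\}$, let $0<\varepsilon\le1$, and set $w_\varepsilon:=\min(1,\varepsilon\re^{\beta|y|})$. There is a cut-off function $\chi(y)$, supported in $\{|y|\le C(1+|\log\varepsilon|)\}$, such that $0\le1-\chi^2\le Cw_\varepsilon$ and
\[
 \bra\chi f,K\chi f\ket+\bra f,w_\varepsilon f\ket\le C\bra f,(K+\varepsilon)f\ket .
\]
In particular, any normalized ground state satisfies $\bra\Omega,\re^{\beta|y|}\Omega\ket\le C$.
\end{lemma}

\begin{lemma}\label{lem:gs}
Assume that $\nu$ vanishes near the origin.
\begin{itemize}
\item[i)] If $f$ lies in a bounded spectral subspace of $K$, then $a_kf=g(k)R_kJ_kf+R_ka_kKf$ for $\nu$-a.e.\ $k$.
\item[ii)] If $Y$ is a ball, then $K$ has a ground state.
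\item[iii)] There is $c_0\in(0,\frac14]$ such that, for $Y=\R^{3(N-1)}$, $\nu=\mathbf 1_{|k|\ge\sigma}\nu_\infty$ and all small $\sigma>0$, the spectral subspace of $K$ for $[0,c_0\sigma]$ is one-dimensional.
\end{itemize}
\end{lemma}

\subsection{The forward amplitude}

To a normalized ground state $\Omega$ we associate the amplitude
\begin{equation}\label{eq:F}
 F(k):=D-\bra J_k\Omega,R_kJ_k\Omega\ket,\qquad0<|k|\le\Lambda,
\end{equation}
where the three components of $J_k$ are summed over. It governs the variations of the energy, as we show in Section~\ref{sec:pf:HF}.

\begin{lemma}\label{lem:HF}
Let $\nu,\nu'\le\nu_\infty+\nu_L$ be mode measures that vanish near the origin. Assume that, for each $t\in(0,1)$, the model with measure $(1-t)\nu+t\nu'$ has a ground state, with amplitude $F_t$. Then
\[
 E(\nu')-E(\nu)=\int_0^1\int g(k)^2F_t(k)\,\rd(\nu'-\nu)(k)\,\rd t .
\]
\end{lemma}

\subsection{An intermediate model}

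Fix a smooth radial function $0\le\eta\le1$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. For $j\ge0$, we set
\begin{equation}\label{eq:nuj}
 \mu_L:=\nu_L-\nu_\infty,\quad\rho_j:=2^{-j}L^{-1/2},\quad\eta_j:=\eta(\cdot/\rho_j),\quad\psi_j:=\eta_j-\eta_{j+1},\quad\nu^{(j)}:=\nu_\infty+\eta_j\mu_L .
\end{equation}
The mode measure $\nu^{(j)}$ is that of the box for $|k|\le\rho_j$, and that of the whole space for $|k|\ge2\rho_j$. The following lemma (Section~\ref{sec:pf:red}) isolates the Coulomb correction and leaves only the soft modes discrete.

\begin{lemma}\label{lem:red}
Let $E(\nu^{(0)})$ be computed on $Y=\R^{3(N-1)}$ with the potential $V$. Then
\[
 E_L=E(\nu^{(0)})+\frac{Q^2Z(2)}{2L}+O(L^{-3}).
\]
\end{lemma}

\section{Infrared behaviour of the amplitude}\label{sec:IR}

In this section, $Y=\R^{3(N-1)}$ and the potential is $V$.

\subsection{Adding soft photons}

Let $\sigma_0\le\sigma_*$ be a small constant, let $\sigma_n:=2^{-n}\sigma_0$, and let $\nu$ be equal to $\nu_\infty$ on $\{|k|\ge\sigma_0\}$. A subscript $n$ refers to the model in which only the modes $|k|\ge\sigma_n$ of $\nu$ are kept. Its ground state energy is $E_n$. We probe it with a constant vector potential $\xi$: the operator $H_n(P,\xi)$ is obtained by subtracting $e_j\xi$ from $m_jv_j$ in~\eqref{eq:H}. Thus $H_n(0,\xi)=H_n(0)-\xi\cdot J+\frac D2\xi\cdot\xi$.

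\begin{lemma}\label{lem:shell}
One can choose $\sigma_0,\gamma>0$, independently of $\nu$, so that the following holds for all $n$.
\begin{itemize}
\item[i)] $K_n$ has a simple ground state $\Omega_n$, with a gap of at least $c_0\sigma_n$. For complex $|P|,|\xi|\le\gamma\sqrt{\sigma_n}$, the eigenvalue and its projection continue analytically to $E_n(P,\xi)$ and $\Pi_n(P,\xi)$, with $|E_n(P,\xi)-E_n|\le\sigma_n$. For real $P$ and $\xi$, this eigenvalue is the bottom of the spectrum.
\item[ii)] For complex $|P|,|\xi|\le\gamma\sqrt{\sigma_{n+1}}$, and with the new modes in the vacuum for $\Pi_n$,
\[
 |E_{n+1}(P,\xi)-E_n(P,\xi)|\le C\sigma_n^2,\qquad\|\Pi_{n+1}(P,\xi)-\Pi_n(P,\xi)\|\le C\sqrt{\sigma_n}.
\]
\item[iii)] The $3\times3$ matrices $S_n(z)_{ll'}:=\bra J^l\Omega_n,(K_n+z)^{-1}J^{l'}\Omega_n\ket$ satisfy $|S_{n+1}(z)-S_n(z)|\le C\sigma_n$ for $\Re z\ge-c_0\sigma_n/4$.
\end{itemize}
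\end{lemma}

The proof is in Section~\ref{sec:pf:shell}. Since $J\Omega_n\perp\Omega_n$ by~\eqref{eq:gs}, the function $S_n$ is analytic for $\Re z>-c_0\sigma_n$.

Let us take $\nu=\nu_\infty$. By rotation invariance, $S_n(z)=s_n(z)\mathbb I_3$, the gradient of $P\mapsto E_n(P,0)$ vanishes at $0$, and its Hessian there is $M_n^{-1}\mathbb I_3$ for some $0\le M_n^{-1}\le m_1^{-1}$. By ii) and Cauchy's estimate, $M_n^{-1}$ converges to a limit $M^{-1}$, with
\begin{equation}\label{eq:Mn}
 |M_n^{-1}-M^{-1}|\le C\sigma_n .
\end{equation}
We check in Section~\ref{sec:pf:mass} that this $M$ is the mass of Proposition~\ref{prop:mass}.

Conjugation by $\exp(\ri\xi\cdot\sum_je_jy_j)$ maps $H_n(0,\xi)$ to $H_n(-Q\xi,0)$ for real $\xi$. Comparing with second-order perturbation theory, we find
\begin{equation}\label{eq:sum}
 \partial_{\xi_l}\partial_{\xi_{l'}}E_n(0,0)=\frac{Q^2}{M_n}\delta_{ll'},\qquad s_n(0)=\frac D2-\frac{Q^2}{2M_n}.
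\end{equation}
Finally, set $u_n^l:=K_n^{-1}J^l\Omega_n\perp\Omega_n$, so that $s_n'(0)=-\|u_n^l\|^2$ for each $l$. Point iii) gives $\|u_n^l\|^2\le C(n+1)$. We identify the leading term in Section~\ref{sec:pf:log}.

\begin{lemma}\label{lem:log}
For $\nu=\nu_\infty$, we have $\|u^1_n\|^2=\fb\log(1/\sigma_n)+O(1)$, where $\fb:=\dfrac{Q^4}{6\pi^2M^2}$.
\end{lemma}

\subsection{Expansion of the amplitude}

If $\nu$ vanishes near the origin, it coincides with its truncation for large $n$, so Lemma~\ref{lem:shell} provides a unique ground state. The central estimate of the article is the following. It is proved in Section~\ref{sec:pf:amp}.

\begin{lemma}\label{lem:amp}
Let $\rho>0$ be small. Let $\nu$ vanish near the origin and be equal to $\nu_\infty$ on $\{|k|\ge2\rho\}$. Then, on the shell $\rho/2\le|k|\le2\rho$,
\[
 \frac{F(k)+F(-k)}2=\frac{Q^2}M+2\fb|k|\log\frac1\rho+\cO(\rho).
\]
\end{lemma}

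\subsection{End of the proof of Theorem~\ref{th:main}}

By~\eqref{eq:add}, $|E(\nu^{(j)})-E|\le C\rho_j^2$. Therefore
\[
 E(\nu^{(0)})-E=\sum_{j\ge0}\big(E(\nu^{(j)})-E(\nu^{(j+1)})\big).
\]
The difference $\nu^{(j)}-\nu^{(j+1)}=\psi_j\mu_L$ is even and supported in the shell of scale $\rho_j$. All measures between $\nu^{(j+1)}$ and $\nu^{(j)}$ satisfy the hypotheses of Lemma~\ref{lem:amp} with $\rho=\rho_j$. As $\kappa^2=1+\cO(\rho^2)$, the even part of $g^2F_t$ equals
\[
 \frac{Q^2}{2M|k|}+\fb\log L-\fb\log(\rho_jL)+\cO(1).
\]
We insert this in Lemma~\ref{lem:HF}. By Lemma~\ref{lem:Riemann}~ii), the last two terms contribute at most
\[
 C\sum_{j\ge0}\rho_j^3\min\big(1,(\rho_jL)^{-4}\big)\big(1+|\log(\rho_jL)|\big)\le\frac C{L^3}.
\]
In the first two terms we use $\sum_j\psi_j=\eta_0$ on $\R^3\setminus\{0\}$, and then Lemma~\ref{lem:Riemann}~iii). This gives
\[
 E(\nu^{(0)})-E=\int\eta_0\Big(\frac{Q^2}{2M|k|}+\fb\log L\Big)\rd\mu_L+O(L^{-3})=\frac{Q^2Z(1)}{2ML^2}-\fb\frac{\log L}{L^3}+O(L^{-3}).
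\]
The theorem now follows from Lemma~\ref{lem:red}.\qed

\section{Proofs of the results}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:dia}}\label{sec:pf:dia}

Let $\fh':=\{h\in\fh,\ h(-k)=-\overline{h(k)}\}$. We realize $\cF$ as the $L^2$ space of a Gaussian measure, in which the vacuum is the constant $1$ and the fields $\Phi(h):=a(h)+a^*(h)$, $h\in\fh'$, are multiplication operators~\cite[Chapter~I]{Simon}. We let $|f|$ be the pointwise norm of $f$ in $\mathfrak a$.

The operators $\re^{\ri x\cdot P_f}$ and $\re^{-tH_f}$ are second quantizations of contractions that preserve $\fh'$, so they preserve positivity. Each component of $A(x)$ is a field $\Phi(h)$ with $\ri h\in\fh'$. Its unitary group translates the Gaussian variables and multiplies by a positive density. Thus each component of $m_jv_j$ is a sum of operators $X$ for which $|\re^{\ri tX}f|=\re^{\ri tX}|f|$. If $Y$ is a ball, we extend functions by zero.

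It follows that $\|\re^{\ri tX}|f|-|f|\|\le\|\re^{\ri tX}f-f\|$, so that $|f|\in\mathcal D(X)$. Likewise, $\bra|f|,\re^{-tH_f}|f|\ket\ge\bra f,\re^{-tH_f}f\ket$ gives the inequality for $H_f$. Hence $|f|\in\cQ$.

Fix a component. Let $U(t)$ be the product of the groups $\re^{\ri tX}$ over the summands of $m_jv_j$, and let $B(t)$ be the product of the groups $\re^{-\ri tb'}$ over the summands $b'$ of $b_j$. Since $B(t)$ preserves pointwise norms,
\[
 \|U(t)|f|-|f|\|\le\|U(t)f-B(t)f\|.
\]
Dividing by $t$ and letting $t\to0$ proves the inequality for $v_j$.

We turn to uniqueness. The form $q_0$ is real and satisfies $q_0(|f|)\le q_0(f)$, so $\re^{-K}$ preserves positivity~\cite[Theorem~XIII.50]{RS}. If the ground state were degenerate, there would be a non-constant function $s$ with values $\pm1$ that commutes with $K$~\cite[Theorem~XIII.43]{RS}. For $0\le\phi\in C_c^\infty(Y)$, we would have $s\phi\in\cQ$ and $q_0(s\phi)=q_0(\phi)$. All the above inequalities for $f=s\phi$ would then be equalities, so $H_f^{1/2}(s\phi)=0$. Thus $s$ depends on $y$ only. It belongs to $H^1_{\rm loc}(Y)$, so it is constant, a contradiction.\qed

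\subsection{Proof of Lemma~\ref{lem:loc}}\label{sec:pf:loc}

Let $\delta:=\min(1,(\Sigma-E)/4)$. By \textbf{(A1)} and~\eqref{eq:add}, if $R_0$ is large and $\sigma_*$ is small, then
\begin{equation}\label{eq:thr}
 \bra f,Kf\ket\ge2\delta\|f\|^2\quad\text{whenever }f=0\text{ on }\{|y|<R_0\}.
\end{equation}
Let $\theta(y):=\min\big(\frac\pi2,\sqrt\varepsilon\,(\re^{\beta(|y|-R_0)_+/2}-1)\big)$. Then $|\nabla\theta|^2\le C\beta^2(\sin^2\theta+\varepsilon)$. The IMS localization formula for the partition $\cos^2\theta+\sin^2\theta=1$ has an error of at most $C\||\nabla\theta|f\|^2$. For $\beta$ small, independently of $R_0$, it yields
\begin{equation}\label{eq:IMS}
 \bra f,Kf\ket+C\varepsilon\|f\|^2\ge\bra f\cos\theta,Kf\cos\theta\ket+\delta\|f\sin\theta\|^2 .
\end{equation}
We take $\chi=\cos\theta$ and note that $\sin^2\theta\le w_\varepsilon\le C(\sin^2\theta+\varepsilon)$. For the last assertion, divide by $\varepsilon$ and let $\varepsilon\to0$.\qed

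\subsection{Proof of Lemma~\ref{lem:gs}}\label{sec:pf:gs}

Let $\nu$ vanish on $\{|k|<\sigma\}$, so that $\cN\le H_f/\sigma$.

\medskip
\noindent\textbf{Step 1: the pull-through formula.} The commutation relations and $T_kk=0$ give, for a.e.\ $k$,
\[
 (K(-k)+|k|)\,a_kf=a_kKf+g(k)J_kf,
\]
weakly in each photon number sector. The vector $\phi=a_kf$ is in $L^2$ and its sectors $\phi^{(n)}$ are in $H^1_0$. It solves $H(-k)\phi=h$ sector by sector, for some $h\in L^2$. We must check that $\phi\in\cQ$.

On the $n$-th sector, $P_f$ and $H_f$ are $O(n)$, and $A$ is $O(\sqrt{n+1})$. Testing the equation with $\phi^{(n)}$ and using $\mathrm{div}A=0$, we get
\[
 \|\nabla\phi^{(n)}\|\le C(n+1)\sum_{|n'-n|\le2}\|\phi^{(n')}\|+C\|h^{(n)}\|.
\]
Let $\chi_m:=\chi(\cN/m)$, with $\chi$ a smooth cut-off equal to $1$ near $0$. The difference $q_{-k}(\chi_m\phi)-\Re\bra\chi_m^2\phi,h\ket$ is the sum of the terms $\bra\phi^{(n)},H(-k)\phi^{(n')}\ket$, $1\le|n-n'|\le2$, with weights $-\frac12(\chi(n/m)-\chi(n'/m))^2$. These weights are $O(m^{-2})$ and vanish unless $n\le Cm$. The difference is therefore $O(m^{-1/2})(\|\phi\|^2+\|h\|^2)$. So $q_{-k}(\chi_m\phi)$ is bounded, $\phi\in\cQ$, and i) follows.

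\medskip
\noindent\textbf{Step 2: compactness.} Consider a sequence of unit vectors $f$, each in the spectral subspace of $K$ for an interval $[0,\epsilon]$, with $\epsilon/\sigma\to0$. The model is either fixed as in ii), or varies as in iii) with $\sigma\to0$. In the second case we embed all vectors in the Fock space of $\nu_\infty$. We claim that the sequence is precompact.

It is bounded in $H^1$. It is tight in $y$, by Lemma~\ref{lem:loc} in the second case. Put $G(k):=g(k)R_kJ_kf$. By~\eqref{eq:v} and~\eqref{eq:R} with $\rho=|k|\ge\sigma$, we have $\|G(k)\|\le C/|k|$, which is square integrable. Let $n_*<\infty$ be the norm of $\cN^{1/2}$ on the spectral subspace. Point i) gives $n_*\le C+(\epsilon/\sigma)n_*$. Hence $n_*\le2C$, and $\int\|a_kf-G(k)\|^2\rd\nu\to0$.

Fix $\tau>0$. The modes $|k|<\tau$ contribute $O(\tau)$ to $\int\|G\|^2\rd\nu$. On $\{|k|\ge\tau\}$, the map $k\mapsto R_k(K+1)^{1/2}$ is bounded and Lipschitz, uniformly along the sequence. Writing $J_k$ with $v_j$ on the left, we also have, for every $R$,
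\[
 \|(K+1)^{-1/2}(J_k-J_{k'})f\|\le C_\tau|k-k'|(1+R)+C\|\mathbf 1_{|y|>R}f\|.
\]
So the functions $G$ are asymptotically equicontinuous there.

Let $\pi$ be the finite-rank projection of $\fh$ on the functions $T_kh(k)$, with $h$ constant on each cell of a fine grid of $\{\tau\le|k|<\Lambda\}$ and zero elsewhere. By the above, $\limsup\bra f,\rd\Gamma(1-\pi)f\ket$ is arbitrarily small when $\tau$ and the grid are small. Since $1-\Gamma(\pi)\le\rd\Gamma(1-\pi)$ and $\bra f,\cN f\ket\le C$, the vectors $f$ are eventually close to $\mathbf 1_{\cN\le m}\Gamma(\pi)f$ for $m$ large. These vectors take values in a fixed finite-dimensional space, and Rellich's theorem proves the claim.

\medskip
\noindent\textbf{Step 3: conclusion.} By lower semicontinuity of $q_0$, any limit point is a normalized ground state. In the second case it is a ground state for $\nu_\infty$, since restoring the modes $|k|<\sigma$ changes energies by $O(\sigma^2)$. This proves ii). If iii) failed, we could choose two orthogonal sequences as in Step~2. Their limits would be orthogonal ground states, contradicting Lemma~\ref{lem:dia}.\qed

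\subsection{Proof of Lemma~\ref{lem:HF}}\label{sec:pf:HF}

Write $\nu(t)=(1-t)\nu+t\nu'$ and $\mu=\nu'-\nu$. For $t\in(0,1)$, the model with measure $\nu(t')$ is obtained from the one with measure $\nu(t)$ by multiplying $g$ by $(\rd\nu(t')/\rd\nu(t))^{1/2}$. For $t'\in\{0,1\}$ this holds up to uncoupled modes, which do not matter by~\eqref{eq:add}. The density $s:=\rd\mu/\rd\nu(t)$ is bounded. Hence $t\mapsto E(\nu(t))$ is continuous on $[0,1]$ and locally Lipschitz on $(0,1)$.

At a point of differentiability, the variational principle shows that the derivative equals
\[
 -\sum_je_j\Re\bra v_j\Omega,\dot A(y_j)\Omega\ket,
\]
where $\Omega$ is any normalized ground state and $\dot A$ is the field with coupling $sg/2$. Let $\dot A^-$ be its annihilation part. By transversality, $\sum_l[\dot A^{-,l}(y_j),v_j^l]=-\frac{e_j}{m_j}\int g^2\rd\mu$. Commuting the creation part past $v_j$, we find that the derivative is
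\[
 D\int g^2\rd\mu-\Re\int g(k)\bra J_k\Omega,a_k\Omega\ket\,\rd\mu .
\]
By Lemma~\ref{lem:gs}~i), this is $\int g^2F_t\,\rd\mu$. It is bounded in $t$ by~\eqref{eq:gs} and~\eqref{eq:R}, and we integrate over $t$.\qed

\subsection{Proof of Lemma~\ref{lem:red}}\label{sec:pf:red}

Let $r:=L^{1/2}$. A ball $B\subset\R^{3(N-1)}$ with centre $\bar y$, where $\bar y_1:=0$, is called \emph{admissible} if its radius is at most $r$ and, in a fixed basis of $\cR$, all coordinates of the vectors $\bar y_i-\bar y_j$ are bounded by $(1-1/N)L$ in absolute value. For $y\in B$ and $L$ large, the vectors $y_i-y_j$ are then at distance at least $cL$ from $L\cR\setminus\{0\}$. We write $E^B(\nu,W)$ for the Dirichlet energy in $B$ with potential $W$, and $B_0$ for the ball of radius $r$ centred at $0$. For $N=1$, the space $Y$ is a point and Step~4 is not needed.

\medskip
\noindent\textbf{Step 1: hard modes.} We claim that, for every $p$ and uniformly over admissible balls,
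\begin{equation}\label{eq:hard}
 E^B(\nu_L,V_L)=E^B(\nu^{(0)},V_L)+O(L^{-p}).
\end{equation}
By Lemma~\ref{lem:gs}~ii), Lemma~\ref{lem:HF} applies, with $\nu_L-\nu^{(0)}=(1-\eta_0)\mu_L$. Write $J_k=\sum_j\re^{-\ri k\cdot\bar y_j}J_{j,k}$, where $J_{j,k}:=e_j\re^{-\ri k\cdot(y_j-\bar y_j)}T_kv_j$. Then
\[
 F_t(k)=D-\sum_{i,j}\re^{\ri k\cdot(\bar y_i-\bar y_j)}\bra J_{i,k}\Omega,R_kJ_{j,k}\Omega\ket .
\]
We have $|y_j-\bar y_j|\le r$, and $|k|\ge1/r$ on the support of $1-\eta_0$. By~\eqref{eq:gs} and~\eqref{eq:R}, the derivatives of order $\alpha$ of each scalar product are bounded by $C_\alpha r^{|\alpha|}$. Lemma~\ref{lem:Riemann}~i) with $\ell=r$ gives~\eqref{eq:hard}.

\medskip
\noindent\textbf{Step 2: potentials.} On an admissible ball, periodizing the $U_{ij}$ changes them by $O(L^{-4})$. Next, for $x=y_i-y_j$,
\[
 \varphi_L(x)-\varphi_\infty(x)=\int\frac{\kappa^2\cos(k\cdot x)}{|k|^2}\,\rd\mu_L .
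\]
The part with the factor $1-\eta_0$ is $O(L^{-p})$ by Lemma~\ref{lem:Riemann}~i). The part with $\eta_0$ is $O(\rho_0)$. So $V_L-V=O(L^{-1/2})$ on every admissible ball.

If $|x|\le2r$, then $(\kappa^2\cos(k\cdot x)-1)/|k|^2=\cO(1+|x|^2)$ on the shell of scale $\rho_j$, for every $j\ge0$. We decompose $\eta_0=\sum_j\psi_j$ and use Lemma~\ref{lem:Riemann}~ii) and~iii). This gives, on $B_0$,
\[
 V_L-V=\frac{Q^2Z(2)}{2L}+\delta V,\qquad|\delta V(y)|\le C\frac{1+|y|^2}{L^3}.
\]

\noindent\textbf{Step 3: the central ball.} We apply Lemma~\ref{lem:loc} to $\nu^{(0)}$, with $\varepsilon=C_1L^{-3}$. If $C_1$ and $L$ are large, it gives $|\delta V|\le K+\varepsilon$ on functions supported in $B_0$. In particular $K+\delta V\ge-\varepsilon$ on such functions.

Conversely, let $\|f\|=1$ and $\bra f,Kf\ket\le\varepsilon$. Then $\chi f$ is supported in $B_0$, with $\|\chi f\|^2\ge1-C\varepsilon$ and $\bra\chi f,(K+\delta V)\chi f\ket\le C\varepsilon$. With~\eqref{eq:hard}, we obtain
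\begin{equation}\label{eq:B0}
 E^{B_0}(\nu_L,V_L)=E(\nu^{(0)})+\frac{Q^2Z(2)}{2L}+O(L^{-3}).
\end{equation}

\noindent\textbf{Step 4: the torus.} The ball $B_0$ embeds in the torus, so $E_L\le E^{B_0}(\nu_L,V_L)=E+o(1)$. Let $|y|$ now denote the distance to $0$ on the torus, and let $f$ vanish on $\{|y|<r/2\}$. We localize $f$ with a quadratic partition of unity subordinate to balls of radius $r/8$. The IMS error is $O(r^{-2})\|f\|^2$.

Any $N$ points of the circle $\R/L\mathbb Z$ leave a gap of length at least $L/N$. Applying this to each lattice coordinate, we can lift every ball of the partition to an admissible ball $B$. If the ball meets the support of $f$, then $B\subset\{|y|\ge r/4\}$. By~\eqref{eq:hard}, Step~2 and~\eqref{eq:add},
\[
 E^B(\nu_L,V_L)=E^B(\nu_\infty,V)+o(1)\ge E+3\delta
\]
for large $L$, uniformly in $B$. So the periodic model satisfies~\eqref{eq:thr} with $R_0=r/2$, and hence~\eqref{eq:IMS}.

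For $\varepsilon=L^{-4}$, the function $\cos\theta$ is supported in $B_0$. Taking the infimum over $f$ in~\eqref{eq:IMS}, we find $\min\big(E^{B_0}(\nu_L,V_L)-E_L,\delta\big)\le CL^{-4}$. Together with~\eqref{eq:B0}, this proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:shell}}\label{sec:pf:shell}

We argue by induction. For $n=0$, the gap is given by Lemma~\ref{lem:gs}~iii). Assume it at step $n$, and write $\sigma=\sigma_n$. Let $A_s$, $H_s$, $P_s$ and $\cN_s$ refer to the modes $\sigma/2\le|k|<\sigma$. In this proof, the constants do not depend on $\sigma_0$.

The operator $K':=K_n(-P_s)+H_s$ has the simple ground state $\Omega_n\otimes\mathrm{vac}$, with energy $0$ and a gap of at least $c_0\sigma$. Indeed, $K'\ge H_s\ge\sigma/2$ on states that contain a new photon. Put $G:=K'+\sigma$. We consider the family of forms $K'+W$, where
\[
 W:=J(b)+\sum_j\frac{b_j\cdot b_j}{2m_j},\qquad b_j:=\delta_{j1}P-e_j\xi-\lambda e_jA_s(y_j),
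\]
and where $v_1$ is taken at momentum $-P_s$. For $\lambda=1$ this is $H_{n+1}(P,\xi)-E_n$. For $\lambda=0$ it preserves the vacuum of the new modes, and restricts there to $H_n(P,\xi)-E_n$. We let the parameters range over the complex domain
\begin{equation}\label{eq:dom}
 |\lambda|\le\gamma\sigma^{-1/2},\qquad|P|,|\xi|\le\gamma\sigma^{1/2}.
\end{equation}
By~\eqref{eq:As}, we have $\|bf\|\le C\gamma\|G^{1/2}f\|$. Then~\eqref{eq:rel} gives $\|G^{-1/2}WG^{-1/2}\|\le C\gamma$.

If $\Re\zeta\le\frac78c_0\sigma$ and $|\zeta|\ge\frac18c_0\sigma$, then $\|G(K'-\zeta)^{-1}\|\le C$. We fix $\gamma$ so small that the Neumann series gives
\[
 \|G^{1/2}(K'+W-\zeta)^{-1}G^{1/2}\|\le C
\]
for these $\zeta$. Then we require $\sigma_0\le\gamma^2/4$, so that $\lambda=1$ lies inside~\eqref{eq:dom}. The Riesz projection $\Pi$ around $0$ has rank one and is analytic in the parameters, and so is the corresponding eigenvalue $e$. They satisfy
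\[
 |e|\le c_0\sigma/8,\qquad\|\Pi\|\le C,\qquad\|G^{1/2}\Pi G^{1/2}\|\le C\sigma .
\]
There is no other spectrum in $\{\Re\zeta\le\frac78c_0\sigma\}$. For $\lambda=0$, this gives the rest of i). For $\lambda=1$ and $P=\xi=0$, it gives a gap of at least $\frac34c_0\sigma\ge c_0\sigma_{n+1}$, which closes the induction.

Conjugation by $(-1)^{\cN_s}$ changes $\lambda$ into $-\lambda$, so $e$ is even in $\lambda$. The Schwarz lemma then yields $|e_{\lambda=1}-e_{\lambda=0}|\le C\sigma^2$ and $\|\Pi_{\lambda=1}-\Pi_{\lambda=0}\|\le C\sqrt\sigma$. This is ii).

For iii), take $P=\xi=0$. The reduced resolvent $R^\perp(z):=(K'+W-e+z)^{-1}(1-\Pi)$ is analytic for $\Re z\ge-c_0\sigma/4$. It satisfies $\|G^{1/2}R^\perp(z)G^{1/2}\|\le C$ there: this follows from the above bounds when $|e-z|\ge c_0\sigma/2$, and from the maximum principle otherwise. The current $J(\lambda):=J-\lambda\sum_je_j^2A_s(y_j)/m_j$ satisfies $\|G^{-1/2}J(\lambda)G^{-1/2}\|\le C\sigma^{-1/2}$. Therefore
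\[
 \mathrm{Tr}\big(\Pi\,J^l(\lambda)R^\perp(z)J^{l'}(\lambda)\big)
\]
is analytic and even in $\lambda$, and bounded by $C$ on~\eqref{eq:dom}. It equals $S_n(z)_{ll'}$ at $\lambda=0$ and $S_{n+1}(z)_{ll'}$ at $\lambda=1$. The Schwarz lemma gives iii).\qed

\subsection{Proof of Proposition~\ref{prop:mass}}\label{sec:pf:mass}

Here $\nu=\nu_\infty$. Choose $n$ such that $\sigma:=\sigma_n$ is comparable to $|P|^{3/2}$. By Lemma~\ref{lem:shell}~i), Cauchy's estimate and~\eqref{eq:Mn},
\[
 E_n(P',0)=E_n+\frac{|P|^2}{2M}+O(|P|^{9/4})\qquad\text{for }|P'-P|\le|P|^2/m_1 .
\]
We also have $|E-E_n|\le C\sigma^2$ and $E(P)\le E_n(P,0)+C\sigma^2$. This gives the upper bound.

Let $H_s$ and $P_s$ refer to all modes $|k|<\sigma$, and let $\epsilon:=|P|^{1/2}$. By~\eqref{eq:rel} and~\eqref{eq:As},
\[
 H(P)-E_n\ge(1-\epsilon)K_n(P-P_s)+H_s-\frac{C\sigma}\epsilon(H_s+\sigma)\ge(1-\epsilon)K_n(P-P_s)+\frac{|P_s|}2-C|P|^{5/2}.
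\]
Where $|P_s|\ge|P|^2/m_1$, the second term is at least $|P|^2/(2M)$. Elsewhere we use the expansion of $E_n(P',0)$. This gives the lower bound.

\medskip

It remains to prove that $M^{-1}>0$. Let $P$ be small, and let $f$ be a unit vector with finitely many photons and $d^2:=\bra f,K(P)f\ket\le1$. It suffices to show that $|P|\le Cd$. We start from the identity
\[
 P=\sum_jm_jv_j+P_f+\sum_je_jA(y_j),
\]
with $v_1$ taken at momentum $P$. By~\eqref{eq:rel}, $|\bra f,v_jf\ket|\le Cd$.

In the representation of Section~\ref{sec:pf:dia}, $af:=(a_kf)_k$ is the gradient of $f$ in the Gaussian variables. Write $f=|f|\re^{\ri\vartheta}$. The chain rule gives $\re^{-\ri\vartheta}af=X+\ri X'$, where $X=a|f|$ and $X'$ take values in $\fh'$. By Lemma~\ref{lem:dia},
\[
 \||k|^{1/2}X'\|^2=\|H_f^{1/2}f\|^2-\|H_f^{1/2}|f|\|^2\le q_P(f)-q_0(|f|)\le d^2 .
\]
Moreover $\||k|^{1/2}X\|\le C$. On $\fh'$ the quadratic form of $k$ vanishes, so $|\bra f,P_ff\ket|\le2\||k|^{1/2}X\|\,\||k|^{1/2}X'\|\le Cd$. If $\ri h\in\fh'$, then $\bra h,X\ket_\fh$ is purely imaginary, so $|\bra f,\Phi(h)f\ket|\le2\||k|^{-1/2}h\|\,d$. This bounds the terms $A(y_j)$, and $|P|\le Cd$ follows.\qed

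\subsection{Proof of Lemma~\ref{lem:log}}\label{sec:pf:log}

We drop the index $n$, take $P=0$, and use the norms $\|\cdot\|_\pm$ at scale $\sigma=\sigma_n$. Let $u=(u^1,u^2,u^3)$ and $\ell:=1+\|u^1\|\le C\sqrt{n+1}$. Note that $\|u^l\|_+^2=s_n(0)+\sigma\|u^l\|^2\le C$. Let $\bi:=(1,0,0)$.

\medskip
\noindent\textbf{Step 1: reduction to a one-photon vector.} Let $\Pi(\lambda,\xi)$ be the projection of Section~\ref{sec:pf:shell}, and set $X(\lambda):=\partial_{\xi_1}\Pi(\lambda,0)$. First-order perturbation theory gives $X(0)=|u^1\ket\bra\Omega|+|\Omega\ket\bra u^1|$, and similarly at $\lambda=1$. In the Hilbert--Schmidt norm, therefore,
\[
 \|X(0)\|^2=2\|u^1_n\|^2,\qquad\|X(1)\|^2=2\|u^1_{n+1}\|^2 .
\]
By Cauchy's estimate, $\|X(\lambda)\|\le C\sigma^{-1/2}$ on~\eqref{eq:dom}. Hence $X'(0)=O(1)$ and $X(1)=X(0)+X'(0)+O(\sqrt\sigma)$. Since $X'(0)$ is odd under $(-1)^{\cN_s}$, it is orthogonal to $X(0)$.

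For real $\xi$, we have $\partial_\lambda\Pi(0,\xi)=|\Psi(\xi)\ket\bra\Omega(\xi)|+\text{h.c.}$ Here $\Omega(\xi)$ is the normalized ground state of $H_n(0,\xi)$. The vector $\Psi(\xi)$ has norm $O(\sqrt\sigma)$ and contains exactly one new photon, with wave function
\[
 g(k)\big(H_n(-k,\xi)-E_n(0,\xi)+|k|\big)^{-1}(J_k-D_kT_k\xi)\,\Omega(\xi),\qquad D_k:=\sum_j\frac{e_j^2}{m_j}\re^{-\ri k\cdot y_j}.
\]
Set $w:=\partial_{\xi_1}\Psi(0)$. Then $X'(0)=|w\ket\bra\Omega|+|\Psi(0)\ket\bra u^1|+\text{h.c.}$, and we obtain
\begin{equation}\label{eq:incr}
 \|u^1_{n+1}\|^2=\|u^1_n\|^2+\|w\|^2+O(\ell\sqrt\sigma).
\end{equation}

\noindent\textbf{Step 2: computation of $w$.} Differentiating the wave function, we get for $\sigma/2\le|k|<\sigma$
\begin{equation}\label{eq:w}
 w(k)=g(k)R_k\Big[\Big(J^1-\frac{e_1k_1}{m_1}\Big)R_kJ_k\Omega+J_ku^1-D_kT_k\bi\,\Omega\Big].
\end{equation}
We simplify the bracket, up to errors $O(\ell)$ in the norm $\|\cdot\|_-$.

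The operator $J_k-T_kJ$ is of the form $J(b)$, with $|b|^2\le C\min(1,\sigma^2|y|^2)\le Cw_{\sigma^2}$. By Lemma~\ref{lem:loc}, \eqref{eq:rel} and~\eqref{eq:gs},
\[
 \|(J_k-T_kJ)\Omega\|_-\le C\sigma,\qquad\|(J_k-T_kJ)u^1\|_-\le C,\qquad\|(D_k-D)\Omega\|\le C\sigma .
\]
By~\eqref{eq:v}, $\|(K(-k)+|k|)u-J\Omega\|_-\le C\ell\sqrt\sigma$. Hence $\|R_kJ_k\Omega-T_ku\|_+\le C\ell\sqrt\sigma$. Using~\eqref{eq:v} again, and noting that the term with $k_1$ is $O(1)$, we see that the bracket equals $T_kB+O(\ell)$, where
\[
 B^l:=J^1u^l+J^lu^1-D\delta_{1l}\Omega .
\]
Now normalize $\Omega(\xi)$ by $\bra\Omega,\Omega(\xi)\ket=1$, and differentiate its eigenvalue equation twice at $\xi=0$. With~\eqref{eq:sum}, this gives
\[
 B^l=K\,\partial_{\xi_1}\partial_{\xi_l}\Omega(0)-\frac{Q^2}{M_n}\delta_{1l}\Omega .
\]
By Lemma~\ref{lem:shell}~ii) and Cauchy's estimate, $\|\partial_\xi^2\Omega(0)\|\le C\sum_{m\le n}\sigma_m^{-1/2}\le C\sigma^{-1/2}$.

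The operator $R_kK=1-R_k(|k|+\frac{|k|^2}{2m_1}-k\cdot v_1)$ is bounded uniformly, because $\|v_1R_k\|\le C\|(K+1)^{1/2}R_k\|\le C/\sigma$. Also $R_k\Omega=\Omega/|k|+O(\sigma^{-1/2})$ by~\eqref{eq:gs}, and $\|R_kh\|\le C\sigma^{-1/2}\|h\|_-$ for all $h$. Thus~\eqref{eq:w} becomes
\[
 w(k)=-g(k)\Big(\frac{Q^2}{M_n|k|}T_k\bi\,\Omega+O(\ell\sigma^{-1/2})\Big).
\]
The angular mean of $|T_k\bi|^2$ is $2/3$, so that
\[
 \int_{\sigma/2\le|k|<\sigma}\frac{|T_k\bi|^2}{2|k|^3}\,\rd\nu_\infty=\frac{\log2}{6\pi^2}.
\]
With~\eqref{eq:Mn}, we find $\|w\|^2=\fb\log2+O(\ell\sqrt\sigma)$. The errors here and in~\eqref{eq:incr} are summable in $n$, and the lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:amp}}\label{sec:pf:amp}

We use the norms $\|\cdot\|_\pm$ at scale $\rho$. By~\eqref{eq:gs} and the exponential decay of $\Omega$,
\[
 T_kJ\Omega=\cO(1),\qquad(J_k-T_kJ)\Omega=\cO(\rho)\qquad\text{in }\|\cdot\|_- .
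\]
Let $R^0:=(K+|k|)^{-1}$ and $X_k:=k\cdot v_1-\frac{|k|^2}{2m_1}$. Then
\[
 R_k=R^0+R^0X_kR^0+R^0X_kR_kX_kR^0 .
\]
As maps from $\|\cdot\|_+$ to $\|\cdot\|_-$, we have $X_k=\cO(\sqrt\rho)$ by~\eqref{eq:v}, and the even part of $X_k$ is $\cO(\rho)$. With~\eqref{eq:R}, the even part of $R_k$ is thus $R^0+\cO(\rho)$. Therefore
\begin{equation}\label{eq:dip}
 \frac{F(k)+F(-k)}2=D-\mathrm{tr}\big(T_kS(|k|)\big)+\cO(\rho),
\end{equation}
where $S=S_m$ for all large $m$.

Let $n$ be the largest integer with $c_0\sigma_n\ge32\rho$. Then $\sigma_n$ is comparable to $\rho$, and the truncated models of index at most $n$ are those of $\nu_\infty$. Summing Lemma~\ref{lem:shell}~iii) over the indices $m\ge n$, we get $S(z)=s_n(z)\mathbb I_3+O(\rho)$ for $\Re z\ge0$. For $m<n$, the same estimate and Cauchy's formula give $|s_{m+1}''-s_m''|\le C/\sigma_m$ on $\{|z|\le4\rho\}$. So $|s_n''|\le C/\rho$ on this disc.

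We combine Taylor's formula with~\eqref{eq:Mn}, \eqref{eq:sum} and Lemma~\ref{lem:log}. For $\Re z\ge0$ and $|z|\le4\rho$, we obtain
\[
 S(z)=\Big(\frac D2-\frac{Q^2}{2M}-\fb z\log\frac1\rho\Big)\mathbb I_3+O(\rho).
\]
The remainder is analytic in $z$. By Cauchy's estimate, it is $\cO(\rho)$ when evaluated at $z=|k|$. Since $\mathrm{tr}\,T_k=2$, the lemma follows from~\eqref{eq:dip}.\qed

\appendix
\section{Estimates on Riemann sums}

We use the notation~\eqref{eq:nuj}.

\begin{lemma}\label{lem:Riemann}
\begin{itemize}
\item[i)] Let $p\ge4$. Let $f$ be smooth with compact support in $\{0<|k|\le R\}$, and $|\partial^\alpha f|\le C_f\ell^{|\alpha|}$ for $|\alpha|\le p$. If $\mathrm{dist}(x,L\cR\setminus\{0\})\ge cL$, then
\[
 \Big|\int\re^{\ri k\cdot x}f\,\rd\mu_L\Big|\le C_pC_fR^3(\ell/L)^p .
\]
\item[ii)] If $f=\cO(1)$ on the shell of scale $\rho_j$, then $|\int\psi_jf\,\rd\mu_L|\le C\rho_j^3\min(1,(\rho_jL)^{-4})$.
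\item[iii)] For $s\in\{0,1,2\}$ and every $p$, we have $\int\eta_0|k|^{-s}\rd\mu_L=Z(s)L^{s-3}+O(L^{-p})$. Moreover $Z(0)=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Poisson summation formula, the integral in i) is the sum over $R'\in\cR\setminus\{0\}$ of $\int\re^{\ri k\cdot(x+LR')}f\,\rd\nu_\infty$. We integrate by parts $p$ times and use $\sum_{R'\ne0}|x+LR'|^{-p}\le C_pL^{-p}$. Point ii) follows from i) when $\rho_jL\ge1$, and from the bound on the mass of $|\mu_L|$ otherwise.

The integral in iii) equals $L^{s-3}Z_t(s)$, with $t=L^{1/2}$ and
\[
 Z_t(s):=\sum_{k\in\cR^*\setminus\{0\}}\frac{\eta(k/t)}{|k|^s}-t^{3-s}\int\frac{\eta(k)}{|k|^s}\,\rd\nu_\infty .
\]
This function continues analytically to $\C\setminus\{3\}$. By i), $Z_{t'}(s)-Z_t(s)=O(t^{-p})$ for $t\le t'\le2t$ and every $p$, locally uniformly in $s$. So $Z_t$ converges, faster than any power of $t$, to an analytic function. For $\Re s>3$, the limit is $\sum_{k\neq0}|k|^{-s}$, so it is $Z$ everywhere. Finally, the Poisson formula for $\eta(\cdot/t)$ gives $Z_t(0)\to-1$.
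\end{proof}

\begin{thebibliography}{99}
\bibitem{BCFS} V.~Bach, T.~Chen, J.~Fr\"ohlich, I.~M.~Sigal. The renormalized electron mass in non-relativistic quantum electrodynamics. \emph{J. Funct. Anal.} 243 (2007).
\bibitem{BMW} S.~Borsanyi et al. Ab initio calculation of the neutron-proton mass difference. \emph{Science} 347 (2015), 1452.
\bibitem{DS} Z.~Davoudi, M.~J.~Savage. Finite-volume electromagnetic corrections to the masses of mesons, baryons and nuclei. \emph{Phys. Rev. D} 90 (2014), 054503.
\bibitem{DHHP} M.~Di Carlo, M.~T.~Hansen, N.~Hermansson-Truedsson, A.~Portelli. Relativistic, model-independent determination of electromagnetic finite-size effects beyond the point-like approximation. \emph{Phys. Rev. D} 105 (2022), 074509.
\bibitem{QEDr} M.~Di Carlo, M.~T.~Hansen, N.~Hermansson-Truedsson, A.~Portelli. $\mathrm{QED}_r$: a finite-volume QED action with redistributed spatial zero-momentum modes. arXiv:2501.07936.
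\bibitem{Fodor} Z.~Fodor et al. Quantum electrodynamics in finite volume and nonrelativistic effective field theories. arXiv:1502.06921.
\bibitem{FP} J.~Fr\"ohlich, A.~Pizzo. Renormalized electron mass in nonrelativistic QED. \emph{Comm. Math. Phys.} 294 (2010).
\bibitem{Futakuchi} S.~Futakuchi. The effective mass of the Pauli--Fierz electron: a cutoff-independent lower bound and the breakdown of mass renormalization. arXiv:2610.34125.
\bibitem{GL} D.~Gontier, S.~Lahbabi. Supercell calculations in the reduced Hartree--Fock model for crystals with local defects. \emph{Appl. Math. Res. Express} (2017).
\bibitem{GLL} M.~Griesemer, E.~H.~Lieb, M.~Loss. Ground states in non-relativistic quantum electrodynamics. \emph{Invent. Math.} 145 (2001).
\bibitem{Gross} L.~Gross. Existence and uniqueness of physical ground states. \emph{J. Funct. Anal.} 10 (1972).
\bibitem{HS} D.~Hasler, O.~Siebert. Ground states for translationally invariant Pauli--Fierz models at zero momentum. arXiv:2007.01250.
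\bibitem{HU} M.~Hayakawa, S.~Uno. QED in finite volume and finite size scaling effect on electromagnetic properties of hadrons. \emph{Prog. Theor. Phys.} 120 (2008).
\bibitem{Hiroshima} F.~Hiroshima. Fiber Hamiltonians in non-relativistic quantum electrodynamics. \emph{J. Funct. Anal.} 252 (2007).
\bibitem{LMS} M.~Loss, T.~Miyao, H.~Spohn. Lowest energy states in nonrelativistic QED: atoms and ions in motion. \emph{J. Funct. Anal.} 243 (2007).
\bibitem{Luscher} M.~L\"uscher. Volume dependence of the energy spectrum in massive quantum field theories I. \emph{Comm. Math. Phys.} 104 (1986).
\bibitem{MT} M.~E.~Matzelle, B.~C.~Tiburzi. Finite-volume corrections to electromagnetic masses for larger-than-physical electric charges. \emph{Phys. Rev. D} 95 (2017), 094510.
\bibitem{Patella} A.~Patella. QED corrections to hadronic observables. arXiv:1702.03857.
\bibitem{Pizzo} A.~Pizzo. One-particle (improper) states in Nelson's massless model. \emph{Ann. Henri Poincar\'e} 4 (2003).
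\bibitem{RS} M.~Reed, B.~Simon. \emph{Methods of Modern Mathematical Physics IV}. Academic Press, 1978.
\bibitem{Simon} B.~Simon. \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory}. Princeton University Press, 1974.
\bibitem{Thirring} W.~Thirring. Radiative corrections in the non-relativistic limit. \emph{Phil. Mag.} 41 (1950).
\end{thebibliography}

\end{document}
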